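\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\textit{Step #1. (#2)}}

\begin{document}
\title{Directed Ramsey numbers of oriented paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey number of the $n$-vertex path is about $3n/2$. If one colours the arcs of a complete digraph and asks for a monochromatic directed path, the answer is about $2n$. For a general orientation of the path, only the order of magnitude was known.

We determine the directed Ramsey number of every oriented path asymptotically. For a path with $n$ vertices and $s$ sinks, it equals
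\[
\max\{3n/2,\ 2n-2s\}+o(n).
\]
Thus the directed path is asymptotically the hardest orientation to force, while antidirected paths, and almost all orientations, behave like the undirected path. We also show that $(1+o(1))(|P|+|Q|)$ vertices force a red $P$ or a blue $Q$, for any two oriented paths $P$ and $Q$.
\end{abstract}
\maketitle

\section{Introduction}

Paths were among the first graphs whose Ramsey numbers were determined.

\begin{theorem}[Gerencs\'er and Gy\'arf\'as \cite{GG}]\label{thm:GG}
For $n\ge2$, the Ramsey number of the $n$-vertex path is $\lfloor 3n/2\rfloor-1$.
\end{theorem}

We study the corresponding problem for digraphs. The \emph{complete digraph} has both arcs $xy$ and $yx$ between any two vertices. For acyclic digraphs $P$ and $Q$, let $r(P,Q)$ be the least $N$ such that every red--blue colouring of the arcs of the complete digraph on $N$ vertices has a red copy of $P$ or a blue copy of $Q$. The \emph{directed Ramsey number} $r(P):=r(P,P)$ goes back to Harary and Hell \cite{HH}. For directed paths it is governed by the following theorem.

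\begin{theorem}[Raynaud \cite{Ray}]\label{thm:ray}
Every red--blue coloured complete digraph on at least two vertices has a directed Hamilton cycle that is monochromatic, or is the union of a red and a blue directed path.
\end{theorem}

Gy\'arf\'as and Lehel \cite{GL} and Williamson \cite{Wil} deduced that $r(P,Q)=|P|+|Q|-3$ for directed paths $P,Q$ with at least three vertices.

What happens for the other orientations of the path? In a large tournament the orientation makes no difference, as Thomason \cite{Tho} proved that all of them occur as Hamilton paths. In the Ramsey setting much less is known, and the general bounds come from results on trees.

\begin{theorem}[Buci\'c, Letzter and Sudakov \cite{BLS}]
There is a constant $C$ such that $r(T)\le C|T|$ for every oriented tree $T$.
\end{theorem}

Recent work of Lu and Chen \cite{LC} gives the explicit value $C=2^{26}$. A tree is \emph{antidirected} if each of its vertices is a source or a sink. For such trees, the bound $r(T)\le 2|T|-2$ follows by applying the antidirected Erd\H os--S\'os theorem \cite{RS,SSW} to the majority colour.

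Our main result determines $r(P)$ asymptotically for every oriented path $P$. The orientation matters only through the number $s(P)$ of sinks, that is, vertices of outdegree zero.

\begin{theorem}\label{main}
For every $\gamma>0$ there is $n_0$ such that every oriented path $P$ with $n\ge n_0$ vertices and $s$ sinks satisfies
\[
\max\big\{\lfloor 3n/2\rfloor,\ 2n-2s\big\}-1\ \le\ r(P)\ \le\ \max\big\{3n/2,\ 2n-2s\big\}+\gamma n .
\]
\end{theorem}

The two terms agree at $s=n/4$, and a uniformly random orientation has $n/4+o(n)$ sinks with high probability. This gives the following consequences.

\begin{corollary}
Let $P$ be an oriented path on $n$ vertices, where $n\to\infty$.
\begin{enumerate}[(a)]
\item We have $r(P)\le(2+o(1))n$, and $r(P)=(2+o(1))n$ if and only if $s(P)=o(n)$.
\item We have $r(P)=(3/2+o(1))n$ for antidirected paths, and for all but a $o(1)$ fraction of the $2^{n-1}$ orientations.
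\end{enumerate}
\end{corollary}

The same proof extends the bound of Gy\'arf\'as, Lehel and Williamson asymptotically to all pairs of orientations.

\begin{theorem}\label{offdiag}
For every $\gamma>0$ there is $n_0$ such that any two oriented paths with $|P|+|Q|\ge n_0$ satisfy $r(P,Q)\le(1+\gamma)(|P|+|Q|)$.
\end{theorem}

The lower bound in Theorem~\ref{main} is exact for directed paths. We do not know whether it is always within an additive constant of the truth.

\section{Overview of the proof and organisation}

\subsection{Overview of the proof of Theorem~\ref{main}}
Call a pair of vertices a \emph{red digon} if both of its arcs are red. A path of red digons contains every oriented path of the same order. So we first cover as many vertices as possible with large complete bipartite graphs of monochromatic digons. In the spirit of \L uczak's connected matchings \cite{Luc}, we group these into connected \emph{units}. An exchange argument ensures that any two units of the same colour are joined by many arcs of that colour, although we cannot choose their direction.

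Among the uncovered vertices, any two large sets are joined in both colours. Hence short oriented paths can be found anywhere in this part, in either colour. For long directed subpaths we use Theorem~\ref{thm:ray}. Altogether, the capacities of the two colours add up to the number of vertices, which leads to Theorem~\ref{offdiag}.

For Theorem~\ref{main}, many vertices must be usable by both colours. If part of a red unit is completely joined in blue to both sides of a blue bipartite graph, we obtain a set of which each colour covers two thirds. If no such configuration exists, in either colour, then a path running through a red unit can borrow one vertex of a blue unit for each of its sinks, and vice versa. These two situations account for the two terms of the formula.

To embed $P$ we must move between units along arcs whose direction we do not control. We do this where $P$ has two nearby arcs of opposite directions, since one of the two will fit. Bipartite units cause an additional parity problem along antidirected subpaths. There we work in one component of an auxiliary graph. This is a form of the anticonnectivity used by Stein and Z\'arate-Guer\'en \cite{SZ} and by Kontogeorgiou, Santos and Stein \cite{KSS}.

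\subsection{Organisation}
Section~\ref{sec:prelim} contains notation, a lemma for cutting paths, and two lemmas on short paths. In Section~\ref{sec:frame} we find a structure, called a framework, in each colour. Section~\ref{sec:embed} shows which paths fit into a framework. Theorems~\ref{main} and~\ref{offdiag} are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We work in a red--blue coloured complete digraph on $N$ vertices. Every definition and statement made for red also applies with the colours exchanged. We write $x\ll y$ if $x$ is sufficiently small in terms of $y$. Given a small $\eps>0$, a \emph{scale} is a choice of constants with
\[
1/N\ll\omega\ll 1/k\ll\beta\ll\xi\ll 1/L\le\eps ,
\]
where $k$ and $L$ are integers. We put $\ell:=10L^2$. Constants hidden in $O(\cdot)$ are absolute, and we omit rounding where it is immaterial.

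Two disjoint sets are \emph{red-complete} to each other if all arcs between them, in both directions, are red. If both have size $m$, they form a \emph{red biclique of side $m$}. Thus two disjoint sets are either joined by a red arc, in some direction, or are blue-complete. A set is \emph{red-spread} if it contains no blue biclique of side $\omega N$.

A \emph{red dense pair} consists of two disjoint sets of equal size such that each vertex forms red digons with all but at most $\beta N$ vertices of the other set. By a greedy argument, it contains a path of red digons missing only $O(\beta N)$ of its vertices.

For disjoint sets $X,Y$ and a colour given by the context, we write $X\to Y$ if an arc of that colour from $X$ to $Y$ remains after deleting any $\xi N$ vertices. The sets are \emph{linked} if $X\to Y$ or $Y\to X$. This holds whenever an arc of that colour between them remains after deleting any $2\xi N$ vertices.

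\subsection{Cutting oriented paths}
Let $P=v_1\dots v_n$ be an oriented path, and let $e_i$ be its arc between $v_i$ and $v_{i+1}$. Each arc points either forward or backward. We call $e_i$ a \emph{hinge} if $e_i$ and $e_{i+2}$ have opposite directions. A run of consecutive arcs containing no hinge is directed or antidirected.

\begin{lemma}\label{lem:cut}
Every oriented path on at most $N$ vertices can be prolonged by $8k$ vertices so that the following holds. There is a set of at most $4N/k$ arcs, called \emph{cuts}, whose removal leaves subpaths, called \emph{legs}, such that
\begin{enumerate}[(a)]
\item every leg has at least $3\ell$ vertices;
\item every leg with more than $4k$ vertices is directed, apart from its last $4\ell$ vertices;
\item if a cut is not a hinge, then the preceding leg, the cut and the next $\ell$ vertices form an antidirected path.
\end{enumerate}
\end{lemma}

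\begin{proof}
At each end add $4k$ arcs, repeating the pattern forward, forward, backward, backward. A \emph{stretch} is a maximal run of at least $k$ consecutive arcs that are not hinges. No stretch is within distance $3k$ of an end of the path.

First cut the hinge just before each stretch. Next cut the hinge just after each stretch, unless it is at distance less than $3\ell$ from a cut of the first kind. Finally, as long as possible, cut an arc that is a hinge or lies in an antidirected stretch, and that has distance at least $k$ from all earlier cuts and from both ends. Cuts of the same kind are at least $k$ apart, so there are at most $4N/k$ cuts. Property (a) is clear.

A leg with more than $4k$ vertices has $k$ consecutive arcs at distance at least $k$ from all cuts and both ends. These must lie in a directed stretch. The leg begins with this stretch and ends at most $3\ell$ vertices after it, which gives (b).

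A cut that is not a hinge lies in an antidirected stretch. This stretch is immediately preceded by a cut. It is also followed, within distance $3\ell$, by a cut that is at least $k$ away from the given one. This gives (c).
\end{proof}

A leg is \emph{short} if it has at most $4k$ vertices, and \emph{long} otherwise. The \emph{middle} of a short leg is obtained by deleting $\ell$ vertices at each end. The middle of a long leg is obtained by deleting its first $\ell$ and last $5\ell$ vertices.

\subsection{Embedding short paths}
We use the theorem of Burr \cite{Burr} that a digraph whose underlying graph has chromatic number at least $p^2$ contains every oriented tree on $p$ vertices.

\begin{lemma}\label{lem:short}
Let $S$ be red-spread, and let $Q$ be an oriented path on at most $4k$ vertices.
\begin{enumerate}[(a)]
\item Any $\sqrt\omega N$ vertices of $S$ span a red copy of $Q$. Hence, for $Y\subseteq S$, all but at most $\sqrt\omega N$ vertices of $Y$ are the last vertex of a red copy of $Q$ in $Y$.
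\item If $Q$ is not directed and $Y,Y'\subseteq S$ have size at least $8\sqrt\omega N$, then $Y\cup Y'$ contains a red copy of $Q$ that starts in $Y$ and ends in $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The underlying red graph on $S$ has no independent set of size $2\omega N$. So any $\sqrt\omega N$ vertices induce a graph of chromatic number at least $16k^2$, and Burr's theorem applies. For the second statement of (a), apply the first to the set of exceptional vertices.

For (b), pass to disjoint subsets $Y,Y'$ of size $4\sqrt\omega N$. Write $Q=v_1\dots v_p$, and choose arcs $e_i,e_j$ of opposite directions. By (a), at least half of the vertices of $Y$ end both a copy of $v_1\dots v_i$ and a copy of $v_1\dots v_j$ in $Y$. Likewise, at least half of the vertices of $Y'$ start both a copy of $v_{i+1}\dots v_p$ and a copy of $v_{j+1}\dots v_p$ in $Y'$. Some red arc joins these two halves. Depending on its direction, it serves as $e_i$ or as $e_j$.
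\end{proof}

The next lemma lets a path in a dense pair use one outside vertex per sink.

\begin{lemma}\label{lem:sinks}
Let $A,A'$ be subsets of the two sides of a red dense pair, and let $F$ be disjoint from them. Suppose that each of the three sets has at least $\xi N$ vertices, and that there is no blue biclique of side $\omega N$ between $F$ and $A\cup A'$. Then every oriented path $Q$ with $2\le|Q|\le4k$ has a red copy in $A\cup A'\cup F$ that has both ends outside $F$, has at least $s(Q)-3$ vertices in $F$, and has at most one more vertex in $A$ than in $A'$.
\end{lemma}

\begin{proof}
We may assume that all three sets have size $\xi N$. Put $d:=512k$. We select $\xi N/2$ vertices of $F$ one at a time, choosing for each $d$ red neighbours in $A$ and $d$ in $A'$, so that no neighbour is chosen more than $d$ times. To see that this is possible, note that at least half of $A$ and half of $A'$ are always available. Split each of these halves into $d$ parts of size at least $\omega N$. For each part, fewer than $\omega N$ vertices of $F$ have no red neighbour in it. As $2d\omega<\xi/2$, there is a suitable next vertex.

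There are $\xi N/8$ selected vertices that agree on the majority direction of their chosen arcs to $A$, and also on that to $A'$. Keep only these vertices of $F$ and their chosen arcs in the majority directions. Now repeatedly delete any vertex of $A\cup A'$ with fewer than $4k$ remaining neighbours in $F$, and any vertex of $F$ with fewer than $4k$ remaining neighbours in $A$ or in $A'$.

Deletions of the first type destroy at most $8k\xi N$ arcs. Each deleted vertex of $F$ has lost at least $d/4$ of those arcs, so at least $\xi N/16$ vertices of $F$ survive. Therefore at least $(\xi N/16)\cdot4k/d>\beta N+4k$ vertices survive in each of $A$ and $A'$.

Let $T$ be the digraph on $\{A,A',F\}$ with both arcs between $A$ and $A'$, and with the two majority arcs at $F$. By the degree conditions, every homomorphism from $Q$ to $T$ can be turned greedily into a red copy of $Q$. It remains to choose the homomorphism. Note that $Q$ has at least $s(Q)-3$ internal sinks and at least $s(Q)-3$ internal sources.

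Suppose first that both arcs at $F$ enter $F$. Map $Q$ alternately to $A$ and $A'$, and then move all internal sinks to $F$. Exchanging $A$ and $A'$ if necessary gives the required balance. If both arcs leave $F$, use the sources instead.

Otherwise $T$ contains a directed path $B,F,B'$ with $\{B,B'\}=\{A,A'\}$. Map all sources of $Q$ to $B$ and all sinks to $B'$. Map each maximal directed subpath to $B,B',B,\dots,B'$ if it has an odd number of arcs, and to $B,F,B',B,\dots,B'$ otherwise. The vertices outside $F$ alternate between $B$ and $B'$. Now move to $F$ every internal sink at which both maximal directed subpaths are odd. Its neighbours lie in $B$, so we still have a homomorphism. Each internal sink accounts for a different vertex in $F$, and $B'$ receives at most one more vertex than $B$. Moving the corresponding sources instead gives the same with $B$ and $B'$ exchanged. One of these two maps is as required.
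\end{proof}

\section{Frameworks}\label{sec:frame}

A unit has a small core, which is used for connections, and some tracks, which provide the space.

\begin{definition}
A \emph{red unit} consists of a \emph{core}, partitioned into one or two \emph{ports} of size greater than $\xi N$, and at most $\beta N$ \emph{tracks}, which are disjoint paths of red digons outside the core. A vertex is \emph{attached} to a port if it forms red digons with more than $\xi N$ of its vertices. We require the following.
\begin{enumerate}[(U1)]
\item Let $x,y$ be distinct vertices of the core, and let $Q$ be an oriented path with $L\le|Q|\le\xi N$. If there are two ports, assume that $x,y$ lie in the same port if and only if $|Q|$ is odd. Then the core contains a red copy of $Q$ from $x$ to $y$, even after any $\xi N$ other vertices are deleted.
\item If there is one port, then at least one of any two consecutive vertices of a track is attached to it. If there are two ports, then the vertices of each track are attached to them alternately.
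\end{enumerate}
\end{definition}

\begin{definition}
Let $U,Z$ be vertex sets and let $\mu\ge0$. A \emph{red framework} for $(U,Z,\mu)$ consists of red units, red dense pairs and a set $F$. The cores, tracks, pairs and the sets $F,U,Z$ are pairwise disjoint, and the following hold.
\begin{enumerate}[(F1)]
\item There are at most $L/10$ units and at most $\sqrt N$ tracks. Any two ports of different units are linked in red.
\item There are at most $L$ dense pairs, and together they have at least $\mu$ vertices. Each pair belongs to a unit with one port, to which all its vertices are attached. We have $|F|\ge\mu/2$, and there is no blue biclique of side $\omega N$ between $F$ and the union of the pairs.
\item Either $U=Z=\emptyset$, or all of the following hold. We have $|U|\ge\eps N$, the set $U\cup Z$ is red-spread, and each vertex of $U$ has at least $\beta^3N$ red in-neighbours and at least $\beta^3N$ red out-neighbours in $Z$. Moreover, for every port $X$:
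\begin{itemize}
\item $X$ and $Z$ are linked in red;
\item each vertex of $U$ has at least $L$ red in-neighbours or at least $L$ red out-neighbours in $X$;
\item any $\omega N$ vertices of $Z$ are joined to $X$ by a red arc, even after any $\xi N$ vertices of $X$ are deleted.
\end{itemize}
\end{enumerate}
The \emph{capacity} of the framework is the number of vertices in its tracks and pairs.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $\eps>0$ be small and $N$ sufficiently large. For every colouring there are a scale, a triple $(U,Z,\mu)$, and a red and a blue framework for this triple, whose capacities $\kappa_R,\kappa_B$ satisfy
\begin{enumerate}[(a)]
\item $\kappa_R+\kappa_B\ge N-|U|-O(\eps N)$;
\item $\max\{\kappa_R,\kappa_B\}+\rho\mu\ge\frac{1+\rho}{2}(N-|U|)-O(\eps N)$ for all $\rho\in[0,\frac13]$.
\end{enumerate}
\end{lemma}

The two frameworks will in general overlap.

\begin{proof}
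\step{1}{Choosing the scale and the atoms.}
Set $\eta_0:=\eps$. Given $\eta_i$, choose a scale with $L=\lceil100/\eta_i\rceil$, and then choose $\eta_{i+1}$ much smaller than all its constants. Let $m_i:=2\lceil\eta_iN\rceil$, and let $f(i)$ be the largest number of vertices covered by disjoint monochromatic bicliques of side $m_i$. Since $0\le f(i)\le N$, some $i\le\eps^{-2}$ satisfies
\begin{equation}\label{eq:plateau}
f(i+1)\le f(i)+\eps^2N .
\end{equation}
We use the $i$th scale, and put $m:=m_i$ and $u:=m_{i+1}$. Only boundedly many scales can occur, so the required lower bound on $N$ depends only on $\eps$.

Take a family attaining $f(i)$, and let $W$ be the set of uncovered vertices. Split each side of each biclique into two \emph{atoms} of size $m/2$. There are $t\le L/100$ atoms.

Suppose that, for some colour and some ordered pair of atoms (possibly equal), a maximum matching of arcs of that colour from the first atom to the second has size between $1$ and $2\xi N$. Then delete its vertices, which destroys all such arcs. Repeat this while possible. At most $8t^2\xi N\le\eps m$ vertices are lost. Afterwards, each colour and ordered pair has either no arcs or a matching of $2\xi N$ arcs, and in the latter case we fix such a matching. In every atom choose a \emph{core} of size $\eps m$ containing its vertices in the fixed matchings, and a disjoint \emph{body} of size $m/2-2\eps m$.

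\step{2}{Matching the atoms.}
Join two atoms by a red edge if they are red-complete, and by a blue edge if they are blue-complete. A component of the red graph is \emph{even} if it is bipartite and the union of the atoms in each class spans no red arc. Otherwise it is \emph{odd}. The same terms apply in blue.

The atoms have a perfect matching all of whose edges lie in odd components of their colour. Indeed, consider the four atoms of one of our bicliques, say a red one. If their red component is odd, match them across the biclique. Otherwise each side spans only blue arcs. Then its two atoms form a blue edge, whose component is odd. Among all such perfect matchings choose $M$ to maximise
\[
\sum_{e\in M}(\text{number of atoms in the monochromatic component containing }e).
\]

A \emph{red twin} is an even red component that is complete bipartite and whose two classes are components of the blue graph. No edge of either colour leaves a twin. So each of its atoms is joined to each atom outside it by arcs of both colours. We claim that
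\begin{equation}\label{eq:linked}
\parbox{0.85\textwidth}{any two components of the same colour that contain edges of $M$ are joined by an arc of that colour, unless they are the two classes of a twin.}
\end{equation}
Suppose that $X,Y$ are two such blue components with no blue arc between them. They are completely joined in red, so they lie in one red component $K$. If $K$ were odd, we could replace one edge of $M$ in $X$ and one in $Y$ by two red edges, increasing the sum. So $K$ is even, and $X$ and $Y$ lie in different classes of $K$. Each class is a blue clique, hence the classes are exactly $X$ and $Y$. This proves \eqref{eq:linked}.

\step{3}{Cleaning $W$.}
We build a family of disjoint monochromatic bicliques of side $u$ by repeating the following operations while possible.
\begin{enumerate}[(i)]
\item If $W$ contains such a biclique, add it to the family and remove it from $W$.
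\item Suppose that $e\in M$ has been used fewer than $\eps m/(4u)$ times, and that a set of $2u$ vertices of $W$ is complete, in one colour, to all but $2\xi N$ vertices of the two cores of $e$. Remove this set from $W$. Pair its two halves with $u$ new vertices from one core each, and add the two resulting bicliques to the family.
\end{enumerate}
Each operation covers $2u$ vertices of $W$. At the end we can extend the family greedily inside the edges of $M$, missing at most $16t^2\xi N+2tu$ of the $f(i)$ vertices originally covered. By \eqref{eq:plateau}, there were at most $\eps^2N/u$ operations. The family is needed only for this count, and the cores are left intact.

Call $e\in M$ \emph{live} if it was used fewer than $\eps m/(4u)$ times. The other edges of $M$ cover at most $4\eps N$ vertices, and $W$ has lost at most $2\eps^2N$ vertices. Now $W$ contains no monochromatic biclique of side $u$. Also, any $2u$ vertices of $W$ are joined in both colours to the union of the two cores of any live edge, even after $2\xi N$ vertices of these cores are deleted.

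\step{4}{The cores, and the sets $U$ and $Z$.}
Each component containing a live edge of $M$ gives a unit of its colour with one port, namely the union of the cores of its atoms. There is one exception. Of the two classes of a twin we keep only one, chosen to have at least as many live edges as the other. In addition, if both classes of a red twin contain live edges, then the twin gives a red unit whose two ports are the unions of the cores in its classes. Blue twins are treated in the same way. By \eqref{eq:linked}, the remark preceding it and Step~1, ports of different units of the same colour are linked.

We check (U1). The cores of the atoms are much larger than $\xi N$, so a walk of length $|Q|-1$ from the atom of $x$ to the atom of $y$ gives the required copy. Such a walk exists unless the component is bipartite and the parity is wrong. In that case the component is odd, so one of its classes spans one of the fixed matchings in the colour of the unit. Choose $p\in\{t,t+1\}$ so that every atom of this class can be reached from the atom of $x$ by a walk of length $p$. Map the $(p+1)$st arc of $Q$ to an available arc of the matching. The two remaining parts of $Q$ now have the right parity.

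Let $Z$ be a random subset of $W$ of size $\eps|W|$. By Chernoff's bound, we can fix $Z$ so that every vertex with at least $\beta^2N$ neighbours in $W$ of a given colour and direction has at least $\beta^3N$ of them in $Z$. Let $U_0$ consist of the vertices of $W\setminus Z$ that have at least $\beta^2N$ neighbours in $W$ of each of the four kinds. Partition the rest of $W\setminus Z$ into four sets according to a kind that fails.

As in \cite{BLS}, small degrees in one colour give many digons in the other. Consider one of the four sets, say one where a blue degree is small. It spans at most $\beta^2N^2$ blue arcs. After we delete at most $2\beta N$ vertices, each remaining vertex lies in at most $\beta N$ of these arcs. If fewer than $2\eps N$ vertices remain, discard the set. Otherwise take $\eps N$ of them as the only port of a new red unit, for which (U1) holds greedily. Split the rest, up to one vertex, into a red dense pair belonging to this unit.

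By Step~3, every port $X$ has the following property in the colour of its unit:
\begin{equation}\label{eq:port}
\parbox{0.85\textwidth}{any $\omega N$ vertices of $W\setminus X$ are joined to $X$ by an arc, even after any $2\xi N$ vertices of $X$ are deleted.}
\end{equation}
In particular, the new ports are linked to all other ports of their colour. Also, fewer than $\omega N$ vertices of $U_0$ have fewer than $2L$ neighbours of this colour in $X$, since otherwise we could delete the neighbours of $\omega N$ of them. Remove these vertices from $U_0$, for all ports, and call the result $U$. If $|U|<\eps N$, reset $U:=Z:=\emptyset$. Otherwise $|Z|\ge\eps^2N$, so \eqref{eq:port} links $Z$ to every port. Thus (F3) holds in both colours. Each colour has at most $t+2\le L/10$ units.

\step{5}{Tracks and pairs.}
Consider a red twin, and let $j$ be the number of live edges in the class that was not kept. Choose $j$ live edges in the kept class too. The bodies of these $4j$ atoms are covered by $2j$ red tracks running between the classes. The $2j$ bodies in the kept class are also covered by $j$ blue tracks. Do this for all twins, of either colour, and let $T_R$ and $T_B$ be the numbers of vertices treated in red and in blue twins.

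The two bodies of every other live edge form a dense pair, which belongs to a unit with one port. Consider these pairs together with those from Step~4, and call all their vertices \emph{free}. We repeat the following operation, and its version with the colours exchanged, while possible.

Suppose that the red pairs have at least $4u$ free vertices. Suppose also that $B_1,B_2$ are sets of $u$ free vertices in the two sides of one blue pair, that $X_1,X_2$ are disjoint sets of $u$ free vertices of red pairs, and that $B_1$ is blue-complete to $X_1$ and $B_2$ to $X_2$. Cover $B_1\cup X_1$ and $B_2\cup X_2$ by two blue tracks, and give them to the unit of the blue pair. Enlarge $X_1\cup X_2$ to a set of $4u$ free vertices of red pairs that meets the two sides of each pair equally, and reserve this set for red. The $6u$ vertices involved are no longer free, and each colour has received $4u$ of them.

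When the process stops, the reserved vertices of each pair form a dense pair. We turn it into a track, losing $O(\beta N)$ vertices. All tracks satisfy (U2), and their number is bounded independently of $N$. The free parts of the pairs are the dense pairs of our frameworks. Let $r$ and $b$ be the numbers of free vertices in red and in blue pairs, and put $\mu:=\min\{r,b\}$.

We define $F$ for red. If $r\ge4u$, then every blue pair has a side whose free part has no blue biclique of side $2u$ with the free red vertices, as otherwise the process could continue. Let $F$ be the union of these free parts. If $r<4u$, choose the sides arbitrarily. Then $|F|=b/2$, and (F2) holds because $\omega N\ge2Lu$. The set for blue is defined symmetrically.

\step{6}{Counting.}
Let $x$ be the number of vertices that ceased to be free, and put $a:=x+T_R+T_B+r+b$. Then $a\ge N-|U|-O(\eps N)$. Up to $O(\eps N)$, we have
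\[
\kappa_R=\tfrac23x+T_R+\tfrac12T_B+r,\qquad \kappa_B=\tfrac23x+T_B+\tfrac12T_R+b .
\]
This gives (a). For (b), assume that $r\ge b=\mu$. Again up to $O(\eps N)$,
\[
2(\kappa_R+\rho\mu)+(\kappa_B+\rho\mu)\ \ge\ 2(a-2\mu)+3(1+\rho)\mu\ \ge\ \tfrac32(1+\rho)a,
\]
since $\frac32(1+\rho)\le2$. Dividing by three proves (b).
\end{proof}

\section{Embedding paths in a framework}\label{sec:embed}

In this section all arcs and copies are red. We start with a single unit.

\begin{lemma}\label{lem:fill}
Consider a unit whose tracks have $\kappa$ vertices. Let $Q_1,\dots,Q_j$ be oriented paths with at least $2L$ vertices each, where $j\le\beta N$ and $\sum|Q_i|\le\kappa+\beta N$. Let $x_1,y_1,\dots,x_j,y_j$ be distinct vertices of the core such that $x_i,y_i,Q_i$ satisfy the parity assumption of \textup{(U1)}. Then the unit contains disjoint copies of the paths $Q_i$ from $x_i$ to $y_i$.
\end{lemma}

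\begin{proof}
Reserve the prescribed ends and embed the paths in turn, using up each track from one end. Suppose that the last embedded vertex of $Q_i$ lies in the core and that at least $L$ vertices of $Q_i$ remain. If at most $4L$ remain, or if no track has two vertices left, finish at $y_i$ by (U1).

Otherwise, one of the next two vertices of some track is attached to a port. By (U1), with $L$ or $L+1$ further vertices we can reach a core vertex forming a digon with it. Step onto the track and follow it until it ends or only $2L$ vertices of $Q_i$ remain. Then step back into the core, one vertex earlier if necessary. If there are two ports, (U2) shows that the parity assumption is preserved.

There are at most $2\beta N$ such excursions, and each wastes at most two track vertices. So if the tracks run out, only $O(\beta N)$ vertices remain to be embedded. In total we use $O(L\beta N)<\xi N$ core vertices, which justifies every use of (U1) and (U2).
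\end{proof}

We can now prove the main embedding lemma.

\begin{lemma}\label{lem:embed}
Suppose that there is a red framework of capacity $\kappa$ for $(U,Z,\mu)$, and that $U$ contains a red directed path $H$ on $h\ge0$ vertices. Let $0\le\sigma\le1/4$ and $\rho:=\sigma/(1-\sigma)$. Let $P$ be an oriented path with $n\le N$ vertices and at least $\sigma n$ sinks, and put $g:=\min\{\rho\mu,\sigma n\}$. If
\begin{equation}\label{eq:fit}
n+20\eps N\le\kappa+g+\min\big\{|U|,\ h+2(\sigma n-g)\big\},
\end{equation}
then there is a red copy of $P$.
\end{lemma}

\begin{proof}
Prolong and cut $P$ as in Lemma~\ref{lem:cut}. Only $O(\ell N/k)\le\beta^4N$ vertices lie outside the middles of the legs. Long middles are directed, so the short middles have at least $\sigma n-\eps N$ sinks in total.

\step{1}{Using the set $F$.}
List the short middles $Q$ in order of decreasing $s(Q)/|Q|$. Embed them one at a time by Lemma~\ref{lem:sinks}, each in the unused part of a dense pair and of $F$. We always let $A$ be the side with fewer unused vertices, so the unused parts of the two sides differ in size by $O(N/k)$. Stop as soon as
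\begin{enumerate}[(i)]
\item at least $g-\eps N$ vertices of $F$ are used, or
\item all short middles are embedded, or
\item every pair has a side with fewer than $\xi N$ unused vertices.
\end{enumerate}
Until then $F$ has at least $\eps N$ unused vertices, because $g\le\mu/3\le|F|$.

Let $z$ be the number of embedded vertices, of which $g'$ lie in $F$. We claim that
\[
g-5\eps N\le g'\le g .
\]
The upper bound follows from the stopping rule. The lower bound is clear in case (i), and in case (ii) we have $g'\ge\sigma n-2\eps N$. In case (iii) we have $z\ge g'+\mu-\eps N$. By our ordering, the embedded middles contain at least $\sigma z-2\eps N$ sinks. So $g'\ge\sigma z-3\eps N$, and these two inequalities give $g'\ge\rho\mu-5\eps N$.

Turn what is left of each pair into a track of its unit. The tracks now have at least
\begin{equation}\label{eq:tracks}
\kappa-(z-g')-\eps N\ \ge\ \kappa+g-z-6\eps N
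\end{equation}
vertices. The remaining short middles have at least $\sigma n-g-2\eps N$ sinks. No two sinks are adjacent, so these middles have at least $2(\sigma n-g)-5\eps N$ vertices.

\step{2}{Assigning the other middles.}
The \emph{hosts} are the units and, if it is nonempty, the set $U$. A leg whose middle was embedded in Step~1 is assigned to the unit of the pair that was used.

We fill the hosts one after another with the remaining middles, taking the short ones first. A short middle goes to a single host. A long middle may be divided into \emph{shares} for several hosts, and for now we fix only the sizes of the shares. We start with $U$, if it is nonempty. It receives at most $|U|-\eps N$ vertices, of which at most $h$ come from long middles. Either this accounts for everything, or $U$ receives at least
\[
\min\{|U|,\ h+2(\sigma n-g)\}-7\eps N
\]
vertices. In the latter case, \eqref{eq:fit} shows that at most $\kappa+g-z-12\eps N$ vertices are left. By \eqref{eq:tracks}, we can distribute them so that no unit receives more vertices than its tracks contain. The divided middles have at most $L/5+2$ shares in total.

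\step{3}{The state graph.}
A \emph{state} of a unit is an ordered pair $(X,X')$ of its ports, where $X\ne X'$ if it has two. It describes an antidirected path whose sources correspond to $X$ and whose sinks correspond to $X'$. We regard $Z$ as the only port of the host $U$, which has the single state $(Z,Z)$. States $(X,X')$ and $(Y,Y')$ of different hosts are \emph{adjacent} if $X\to Y'$ or $Y\to X'$.

Some component of this graph contains a state of every host. Indeed, ports of different hosts are linked, so any component containing all states of one host will do. Suppose there is no such component, so that all hosts have two ports. If a state $(X,X')$ were adjacent to no state of another host, with ports $Y$ and $Y'$, then $X'\to Y$ and $X'\to Y'$. Then $(X',X)$ would be adjacent to both states of that host, a contradiction. So in this case every component will do.

Fix such a component, and call its states \emph{good}.

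\step{4}{Planning the route.}
We divide $P$ into consecutive subpaths, called \emph{visits}, each with one host. A visit to a unit has a \emph{phase}, which assigns one port to the even positions of $P$ and one to the odd positions. These ports are different if the unit has two. Along an antidirected subpath, choosing a phase is the same as choosing a state. A visit to $U$ consists of an \emph{anchor}, to be embedded in $U$, with a possibly empty \emph{buffer} on each side, to be embedded in $Z$.

Consecutive visits will be joined by moves of three types:
\begin{enumerate}[(M1)]
\item at a hinge, between different hosts or from $U$ to $U$, with arbitrary phases;
\item in an antidirected subpath, between adjacent states or from $U$ to $U$;
\item in a long leg, as described next.
\end{enumerate}
In Step~5, the position of a move of type (M1) or (M2) may be adjusted by at most two.

Consider a long leg. If it has a share in $U$, reserve a new subpath of $H$ of that order. For $w\in U$ and a unit $K$, write $w\to K$ or $K\to w$ if $w$ has at least $L$ out-neighbours or in-neighbours, respectively, in the first port of $K$. For two units, write $K\to K'$ if this holds for their first ports. Starting from the reserved subpath, insert the units of the leg one at a time, as in R\'edei's proof \cite{Red} that tournaments have Hamilton paths. That is, put $K$ just before the first term $w$ with $K\to w$, or at the end if there is none. In the resulting sequence, consecutive terms are related by $\to$. Reverse the sequence if the leg points backward.

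Lay this sequence along the leg, starting at the first vertex of its middle. Each vertex of $H$ takes one position, and maximal runs of such vertices are anchors. A unit with a share of size $x$ takes $x+5L$ or $x+5L+1$ positions, chosen so that its phase assigns the last of them to its first port. For each unit other than the first term, choose the phase so that its first position is also assigned to its first port. These are the moves (M3), and there are no buffers next to them. They all lie in the directed part of the leg, since we used fewer than $\ell$ extra positions. The first and last visits extend towards the ends of the leg, by a buffer if the host is $U$.

A short leg has one host. If this is $U$, then the middle of the leg is an anchor.

It remains to pass from each leg to the next. If the only host is a unit, then all of $P$ is one visit. Otherwise we go along $P$ and ensure that every cut that is not a hinge is reached in a good state. By Lemma~\ref{lem:cut}(c), the leg before such a cut is antidirected, so it suffices to enter the host of that leg in a good state. At a given cut, let $K$ be the current host and $K'$ the first host of the next leg.
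\begin{itemize}
\item If the cut is not a hinge, follow a path in the state graph to a good state of $K'$, using (M2). If $K=K'=U$, make one move from $U$ to $U$.
\item If the cut is a hinge, and $K\ne K'$ or $K=K'=U$, use (M1). Enter $K'$ in a good state if this is required.
\item If the cut is a hinge and $K=K'$ is a unit, continue the current visit, unless a good state is required. In that case use (M1) to enter a good state of another host, and return to a good state of $K'$ using (M2).
\end{itemize}
We place these moves $6L$ apart. An intermediate visit to $U$ has its central vertex as its anchor. The state graph has at most $L/5+1$ vertices, so the moves fit into the first $\ell/2$ vertices of the new leg. Whenever (M2) is used, these vertices form an antidirected path, by Lemma~\ref{lem:cut}(c).

\step{5}{Embedding the anchors and the moves.}
The anchors in long middles lie on $H$. We embed all other anchors by Lemma~\ref{lem:short}(a), which is possible because at least $\eps N/2$ vertices of $U$ stay unused.

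The moves and buffers will use $O(\beta^4N)$ vertices of $Z$ and of the cores. The \emph{dock} of a buffer is the set of unused vertices of $Z$ joined to the adjacent end of its anchor by an arc of the required direction. By (F3), it always has at least $\beta^3N/2$ vertices. For each move we embed the adjacent end of every visit to a unit in the port prescribed by its phase.

We first embed the moves (M3) between a vertex of $H$ and a unit. There are fewer than $L$ of them, so (F3) supplies distinct neighbours. A move (M3) between two units uses any available arc between their first ports in the required direction.

Consider a move (M1) at a hinge $e_j$. If the earlier host is a unit, let $X$ be the set of unused vertices of the port assigned to positions $j$ and $j+2$. If it is $U$, let $X$ consist of those vertices of the dock that end both a copy of the buffer up to $v_j$ and a copy of the buffer up to $v_{j+2}$, inside the dock. Define $Y$ in the same way for the later host and positions $j+1$ and $j+3$. If there are two docks, first replace them by disjoint subsets of size $\beta^3N/4$. By Lemma~\ref{lem:short}(a), at most $2\sqrt\omega N$ vertices of a dock are excluded. So by (F1) or (F3), some arc joins $X$ and $Y$. Depending on its direction, it serves as $e_j$ or as $e_{j+2}$.

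Consider a move (M2) between states $(X,X')$ and $(Y,Y')$, where $X\to Y'$, say. Of two consecutive arcs of $P$ at this place, one has its tail on the side of the visit in state $(X,X')$. If both hosts are units, map this arc to an unused arc from $X$ to $Y'$. If one host is $U$, take a matching of $\xi N/4$ unused arcs from $X$ to $Y'$. The buffer is not directed, so by Lemma~\ref{lem:short}(b) it has a copy between its dock and the set of ends of the matching in $Z$. The corresponding arc of the matching completes the move. For a move (M2) from $U$ to $U$, apply Lemma~\ref{lem:short}(b) to the union of the two buffers and the two docks.

A buffer at an end of $P$ is embedded in its dock by Lemma~\ref{lem:short}(a).

\step{6}{Filling the units.}
Delete the middles embedded in Step~1 from the visits to a given unit. This leaves at most $\beta N$ subpaths, each with at least $2L$ vertices. By Step~2, their total order exceeds that of the tracks by at most $\beta N$.

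Some of their ends are not yet embedded. If such an end is next to a middle from Step~1, then the unit has one port, and by (F2) we can map the end to an unused core vertex forming a digon with the end of that middle. If it is an end of $P$, map it to any unused vertex of the prescribed port. The ends respect the phases, so Lemma~\ref{lem:fill} applies. Doing this for every unit completes the copy of $P$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{offdiag}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A colouring of a complete graph gives a colouring of the complete digraph in which opposite arcs agree. So Theorem~\ref{thm:GG} yields $r(P)\ge\lfloor3n/2\rfloor-1$.

Next take disjoint sets $A$ and $B$ of size $n-s-1$. Colour an arc red if its tail lies in $A$, and blue otherwise. In a red copy of $P$, every vertex of $B$ is a sink, so the copy has at most $|A|+s<n$ vertices. The same argument applies in blue. Hence $r(P)\ge2n-2s-1$.

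For the upper bound, we may assume that $\gamma<1$. Let $\eps\ll\gamma$, and put
\[
\sigma:=\min\{s/n,1/4\},\qquad \rho:=\frac{\sigma}{1-\sigma},\qquad N:=(2-2\sigma+\gamma)n .
\]
Thus $N=\max\{3n/2,2n-2s\}+\gamma n$. Given a colouring on $N$ vertices, apply Lemma~\ref{lem:frame}. Let $h_R$ and $h_B$ be the orders of longest red and blue directed paths in $U$. By Theorem~\ref{thm:ray}, we have $h_R+h_B\ge|U|$. Put $g:=\min\{\rho\mu,\sigma n\}$ and, for $c\in\{R,B\}$,
\[
\Phi_c:=\kappa_c+g+\min\big\{|U|,\ h_c+2(\sigma n-g)\big\}.
\]
By Lemma~\ref{lem:embed}, it suffices to show that $\max\{\Phi_R,\Phi_B\}\ge n+\gamma n/2-O(\eps N)$.

Suppose first that $h_c+2(\sigma n-g)\le|U|$ for some colour $c$. For the other colour $c'$, the minimum is at least $h_{c'}$. So Lemma~\ref{lem:frame}(a) gives
\[
\Phi_R+\Phi_B\ \ge\ \kappa_R+\kappa_B+h_R+h_B+2\sigma n\ \ge\ N+2\sigma n-O(\eps N)=(2+\gamma)n-O(\eps N).
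\]

Otherwise both minima equal $|U|$. Since $h_c\le|U|$, we also have $g<\sigma n$, and so $g=\rho\mu$. Now Lemma~\ref{lem:frame}(b) gives
\[
\max\{\Phi_R,\Phi_B\}\ \ge\ \frac{1+\rho}2(N-|U|)+|U|-O(\eps N)\ \ge\ \frac{N}{2(1-\sigma)}-O(\eps N),
\]
which is at least $n+\gamma n/2-O(\eps N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{offdiag}]
Let $\eps\ll\gamma$ and $N:=(1+\gamma)(|P|+|Q|)$. With the notation above,
\[
(\kappa_R+h_R)+(\kappa_B+h_B)\ge N-O(\eps N)\ge|P|+|Q|+40\eps N .
\]
So $\kappa_R+h_R\ge|P|+20\eps N$ or $\kappa_B+h_B\ge|Q|+20\eps N$. Lemma~\ref{lem:embed} with $\sigma=0$ gives a red $P$ in the first case and a blue $Q$ in the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLS} M.~Buci\'c, S.~Letzter and B.~Sudakov, Directed Ramsey number for trees, \emph{J. Combin. Theory Ser. B} 137 (2019), 145--177.
\bibitem{Burr} S.~A.~Burr, Subtrees of directed graphs and hypergraphs, \emph{Congr. Numer.} 28 (1980), 227--239.
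\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, On Ramsey-type problems, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 10 (1967), 167--170.
\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel, A Ramsey-type problem in directed and bipartite graphs, \emph{Period. Math. Hungar.} 3 (1973), 299--304.
\bibitem{HH} F.~Harary and P.~Hell, Generalized Ramsey theory for graphs V. The Ramsey number of a digraph, \emph{Bull. London Math. Soc.} 6 (1974), 175--182.
\bibitem{KSS} G.~Kontogeorgiou, G.~Santos and M.~Stein, Antidirected trees in directed graphs, arXiv preprint, 2025.
\bibitem{LC} J.~Lu and Y.~Chen, Multicolour oriented and directed Ramsey numbers of oriented trees, arXiv:2612.24614.
\bibitem{Luc} T.~\L uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.
\bibitem{Ray} H.~Raynaud, Sur le circuit hamiltonien bi-color\'e dans les graphes orient\'es, \emph{Period. Math. Hungar.} 3 (1973), 289--297.
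\bibitem{Red} L.~R\'edei, Ein kombinatorischer Satz, \emph{Acta Litt. Sci. Szeged} 7 (1934), 39--43.
\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H os--S\'os Conjecture, arXiv:2609.15893.
\bibitem{SSW} G.~Santos, M.~Stein and E.~Williams, Are trees really just butterflies in disguise?, arXiv:2609.09142.
\bibitem{SZ} M.~Stein and C.~Z\'arate-Guer\'en, Antidirected subgraphs of oriented graphs, \emph{Combin. Probab. Comput.} 33 (2024).
\bibitem{Tho} A.~Thomason, Paths and cycles in tournaments, \emph{Trans. Amer. Math. Soc.} 296 (1986), 167--180.
\bibitem{Wil} J.~E.~Williamson, A Ramsey type problem for paths in digraphs, \emph{Math. Ann.} 203 (1973), 117--118.
\end{thebibliography}

\end{document}
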